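\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcS}{\mathcal S}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\bfT}{\mathbf T}
\newcommand{\hJ}{\widehat J}
\newcommand{\Vcirc}{\mathcal V_\circ}
\newcommand{\Vbul}{\mathcal V_\bullet}
\newcommand{\tf}{\nu_\diamond}
\newcommand{\Jch}{\theta^{(\alpha)}}
\newcommand{\cc}{\mathrm{cc}}

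\title[A short proof of the positive formula for Jack characters]{A short proof of the positive formula for Jack characters and of Lassalle's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali and Do{\l}\k{e}ga expressed Jack characters as weighted sums of layered bipartite maps. We give a short proof of their formula which uses only textbook properties of Jack polynomials. After taking adjoints and passing to $s$ variables, the operator that adds a layer to a map becomes $(1+T_1)\cdots(1+T_s)$, where the $T_i$ are Dunkl operators. The formula then follows by induction on the rows of the Young diagram. The same observation gives their creation formula for Jack polynomials, and it proves the positivity and the integrality in Lassalle's conjecture in a single step.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack polynomials and Jack characters}

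The Jack polynomials $J_\lambda=J^{(\alpha)}_\lambda$ form a one-parameter family of bases of the algebra of symmetric functions \cite{Sta89,Mac95}. At $\alpha=1$ they are multiples of the Schur functions, so their coefficients in the power-sum basis are normalized characters of the symmetric groups. Hanlon \cite{Han88} asked for a combinatorial description of these coefficients for general $\alpha$. The conjectures of Goulden and Jackson \cite{GJ96} and of Lassalle \cite{Las08} later indicated that the right parameter for such a description is
\[ b:=\alpha-1. \]

Lassalle regarded the coefficients as functions of $\lambda$. For partitions $\mu$ and $\lambda$, the \emph{Jack character} is
\[
\Jch_\mu(\lambda):=\binom{|\lambda|-|\mu|+m_1(\mu)}{m_1(\mu)}\,\big[p_\mu\, p_1^{|\lambda|-|\mu|}\big]J_\lambda \qquad\text{if } |\mu|\le|\lambda|,
\]
and $\Jch_\mu(\lambda):=0$ otherwise; here $m_1(\mu)$ counts the parts of $\mu$ equal to $1$. By the binomial theorem, this amounts to
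\begin{equation}\label{eq hatJ}
\hJ_\lambda:=\sum_\mu \Jch_\mu(\lambda)\,p_\mu=J_\lambda(p_1+1,p_2,p_3,\dots)=e^{\partial/\partial p_1}J_\lambda .
\end{equation}

Formulas for $\Jch_\mu$ in terms of maps were found by F\'eray \cite{Fer10} for $\alpha=1$, following a conjecture of Stanley, and by F\'eray and \'Sniady \cite{FS11} for $\alpha=2$. The general case was settled by Ben Dali and Do{\l}\k{e}ga \cite{BDD23}. The three theorems stated below are theirs, and our contribution is a new proof of them.

\subsection{First main result: Jack characters and layered maps}

A \emph{map} is a finite graph without isolated vertices, each connected component of which is cellularly embedded in its own closed surface. It may be empty or disconnected, and it is considered up to homeomorphism. It is \emph{orientable} if all these surfaces are. Our maps are \emph{bipartite}: every edge has one black end and one white end. The \emph{size} of a face is half its degree, and the sizes of the faces form a partition $\tf(M)$, the \emph{face-type} of $M$. We write $\Vbul(M)$ for the set of black vertices and $\cc(M)$ for the number of connected components. A \emph{statistic of non-orientability} \cite{GJ96} is a function $\vartheta$ with values in $\NN=\{0,1,2,\dots\}$ which vanishes exactly on the orientable maps.

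\begin{defi}[\cite{BDD23}]
A \emph{layered map} is a bipartite map $M$ in which each vertex is given a positive integer, its \emph{layer}, so that the layer of a white vertex is the largest layer of its neighbors. It is \emph{labelled} if each black vertex has a distinguished oriented corner, its \emph{root}, and if the black vertices of any given layer and degree are numbered $1,2,\dots$

We denote by $\Vcirc^{(i)}(M)$ the set of white vertices of layer $i$, and by $\nu^{(i)}_\bullet(M)$ the partition formed by the degrees of the black vertices of layer $i$. The set of labelled layered maps of face-type $\mu$ is $\mathcal M^{(\infty)}_\mu$. The set of labelled layered maps using only the layers $1,\dots,k$ is $\mathcal M^{(k)}$.
\end{defi}

\begin{thm}[First main result]\label{thm Jack char}
There is a statistic of non-orientability $\vartheta$ on labelled layered maps such that, for all partitions $\mu$ and $\lambda$,
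\begin{equation}\label{eq main}
\Jch_\mu(\lambda)=(-1)^{|\mu|}\sum_{M\in\mathcal M^{(\infty)}_\mu}\frac{b^{\vartheta(M)}}{2^{|\Vbul(M)|-\cc(M)}\alpha^{\cc(M)}}\prod_{i\ge1}\frac{(-\alpha\lambda_i)^{|\Vcirc^{(i)}(M)|}}{z_{\nu^{(i)}_\bullet(M)}} .
\end{equation}
\end{thm}

We prove \eqref{eq main} for every statistic of Definition~\ref{def stat}, which covers all the statistics considered in \cite{BDD23}. The case $|\mu|=|\lambda|$ is the power-sum expansion of $J_\lambda$.

\subsection{Second main result: Lassalle's conjecture}

For integers $s_1\ge\dots\ge s_k\ge1$ and $r_1,\dots,r_k\ge0$, let $\mathbf s^{\mathbf r}$ be the partition made of $r_1$ parts $s_1$, then $r_2$ parts $s_2$, and so on. These are Stanley's \emph{multirectangular coordinates}. The following statement was conjectured in \cite{Las08}.

\begin{thm}\label{thm Lassalle}
For every $\mu$ and $k$, the quantity $(-1)^{|\mu|}z_\mu\Jch_\mu(\mathbf s^{\mathbf r})$ is given by a polynomial in $b,-s_1,\dots,-s_k,r_1,\dots,r_k$ whose coefficients are non-negative integers.
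\end{thm}

\subsection{Third main result: creation operators}

Let $\B_n(u)$ be the operator of Chapuy and Do{\l}\k{e}ga \cite{CD22} that adds a black vertex of degree $n$ to a map (see Section~\ref{ssec catalytic}), and let $\B_\infty(t,u):=\sum_{n\ge1}t^n\B_n(u)/n$.

\begin{thm}\label{thm creation}
Set $\B^{(+)}_s:=[t^s]\exp\big(\B_\infty(-t,-\alpha s)\big)$. Then every partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ satisfies $J_\lambda=\B^{(+)}_{\lambda_1}\cdots\B^{(+)}_{\lambda_\ell}\cdot1$.
\end{thm}

\subsection{Earlier proofs and the present method}

In \cite{BDD23}, the right-hand side of \eqref{eq main} is shown to satisfy F\'eray's characterization of Jack characters by vanishing and shifted symmetry. The vanishing rests on the differential equations for the $b$-deformed tau function \cite[Theorem~5.7]{CD22}. The shifted symmetry rests on commutation relations between operators with two families of catalytic variables. The integrality in Theorem~\ref{thm Lassalle} is proved separately, from the spectrum of the Nazarov--Sklyanin operators \cite{NS13}.

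Ben Dali and D'Adderio \cite{BDA24} later found a Macdonald analogue of the operator form of \eqref{eq main}. They derive it from the five-term relation of Garsia and Mellit and from an identity of Garsia, Haiman and Tesler. Their operators are defined through the Macdonald basis, so the link with maps in the Jack limit still requires the theorem of \cite{CD22}.

None of these results is used here. We add the rows of $\lambda$ one at a time, and to add a row of length $s$ we work with polynomials in $s$ variables, one for each column. Let $T_1,\dots,T_s$ be the Dunkl operators in these variables. The proof has three steps.
\begin{enumerate}
\item The adjoint of $\B_n(-\alpha s)$ acts as $-(T_1^n+\dots+T_s^n)$. Hence the adjoint of the operator that adds a layer acts as $\prod_i(1+T_i)$.
\item The shift $p_1\mapsto p_1+1$ in \eqref{eq hatJ} conjugates $\prod_i(1+T_i)$ into $\prod_iT_i$.
\item The operator $\prod_iT_i$ removes the first column from a Jack polynomial in $s$ variables. By duality, this column is the first row of $\lambda$.
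\end{enumerate}
No eigenvalue, norm or Pieri coefficient enters the final formula: the one unknown constant is fixed by $\Jch_\emptyset=1$. For Theorem~\ref{thm Lassalle}, we commute $\prod_i(1-T_i)^r$ past a power sum, and the result visibly has non-negative integer coefficients.

Several ingredients are borrowed. Section~\ref{sec comb} is the decomposition of \cite{BDD23}, which builds on \cite{LaC09,CD22}. The operator $\Lambda$ used there is, up to a scalar shift, the Lax operator of \cite{NS13}. Lemma~\ref{lem pi} is the ``Dunkl operator at infinity'' of Sergeev and Veselov \cite{SV15} in our normalization; see \cite{Thi26} for a recent use of their construction in the study of Jack characters. Lemma~\ref{lem column} is a standard consequence of the theory of Cherednik operators \cite{KS97,BF98}. Dunkl operators also appear in the creation formula of Lapointe and Vinet \cite{LV95}, which is different from Theorem~\ref{thm creation}. To our knowledge, what is new is the way Theorems~\ref{thm Jack char}, \ref{thm Lassalle} and \ref{thm creation} are derived from these ingredients. We prove all the ingredients, except for the classical facts listed in Theorem~\ref{thm classical}. We do not treat the by-products of \cite{BDD23}, such as the integrality of Kerov polynomials.

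\subsection{Outline of the paper}

Section~\ref{sec prelim} gathers what we need about Jack polynomials and Dunkl operators. Section~\ref{sec comb} writes the series of layered maps as a product of operators. Step (1) is carried out in Section~\ref{sec intertwining}, and steps (2) and (3) in Section~\ref{sec row}. The three theorems are deduced in Section~\ref{sec proofs}.

\section{Notation and preliminaries}\label{sec prelim}

\subsection{Partitions}

A partition $\lambda$ has size $|\lambda|$, length $\ell(\lambda)$ and conjugate $\lambda'$, and $\lambda_i=0$ for $i>\ell(\lambda)$. If it has $m_i$ parts equal to $i$, then $z_\lambda:=\prod_i i^{m_i}m_i!$. The symbol $\le$ denotes the dominance order on partitions of the same size. If $\ell(\kappa)\le s$, then $\kappa\pm1^s:=(\kappa_1\pm1,\dots,\kappa_s\pm1)$.

\subsection{Symmetric functions and Jack polynomials}

Let $\KK:=\mathbb Q(\alpha)$ and $\mcP:=\KK[p_1,p_2,\dots]$, graded by $\deg p_m=m$. We use the scalar product
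\[
\langle p_\mu,p_\nu\rangle:=\delta_{\mu,\nu}\,z_\mu\,\alpha^{\ell(\mu)},
\]
and write $A^\perp$ for the adjoint of an operator $A$. Thus $p_m^\perp=\alpha m\,\partial/\partial p_m$. The scalar product still makes sense when one of its arguments is a formal power series.

For $s\ge1$, let $\mcS_s\subset\KK[x_1,\dots,x_s]$ be the algebra of symmetric polynomials, and let $\partial_i:=\partial/\partial x_i$. Define an algebra morphism
\begin{equation}\label{eq pi}
\pi\colon\mcP\to\mcS_s,\qquad \pi(p_m):=-\alpha\sum_{i=1}^s(-x_i)^m .
\end{equation}
This is Macdonald's automorphism $\omega_\alpha$ followed by the restriction to $s$ variables. For $\ell(\kappa)\le s$, let $P_\kappa\in\mcS_s$ be the monic Jack polynomial \emph{with parameter $1/\alpha$}, and $m_\kappa\in\mcS_s$ the monomial symmetric polynomial. The following facts can be found in \cite[Chapter~VI, \S4 and \S10]{Mac95} and in \cite{Sta89}.

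\begin{thm}\label{thm classical}\leavevmode
\begin{enumerate}
\item The $J_\lambda$ form an orthogonal basis of $\mcP$. Each $J_\lambda$ is homogeneous of degree $|\lambda|$, and $[p_1^{|\lambda|}]J_\lambda=1$.
\item (Duality.) If $\lambda_1\le s$, then $\pi J_\lambda$ is a non-zero multiple of $P_{\lambda'}$. Otherwise $\pi J_\lambda=0$.
\item We have $P_\kappa\in m_\kappa+\operatorname{Span}\{m_\nu:\nu<\kappa\}$, and $P_\kappa$ is an eigenvector of
\[
H:=\sum_i(x_i\partial_i)^2+\alpha\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j).
\]
If $\nu<\kappa$, the eigenvalues of $P_\nu$ and $P_\kappa$ are different.
\item We have $P_{\kappa+1^s}=x_1\cdots x_s\,P_\kappa$.
\end{enumerate}
\end{thm}

\subsection{Dunkl operators}

Let $\sigma_{ij}$ be the operator exchanging $x_i$ and $x_j$. The \emph{Dunkl operators} \cite{Dun89} on $\KK[x_1,\dots,x_s]$ are
\[
T_i:=\partial_i+\alpha\sum_{j\ne i}\frac{1}{x_i-x_j}(1-\sigma_{ij}),\qquad 1\le i\le s.
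\]
They lower degrees by one and satisfy $\sigma T_i=T_{\sigma(i)}\sigma$ for every permutation $\sigma$. The commutator of $T_i$ with the multiplication by a polynomial $f$ is
\begin{equation}\label{eq Leibniz}
[T_i,f]=(\partial_if)+\alpha\sum_{j\ne i}\frac{f-\sigma_{ij}(f)}{x_i-x_j}\,\sigma_{ij}.
\end{equation}
The next lemma is well known (see \cite{Dun89,Hec91,EM10}), and we include its short proof.

\begin{lem}\label{lem Dunkl}
The operators $T_i$ commute. If $f\in\mcS_s$ and $f(T):=f(T_1,\dots,T_s)$, then
\begin{equation}\label{eq comm}
[T_i,f]=\partial_if\qquad\text{and}\qquad[f(T),x_i]=(\partial_if)(T).
\end{equation}
Moreover, $H=\sum_i(x_iT_i)^2$ on $\mcS_s$.
\end{lem}

\begin{proof}
By \eqref{eq Leibniz}, we have $[T_j,x_i]=-\alpha\sigma_{ij}$ for $j\ne i$, and $[T_i,x_i]=1+\alpha\sum_{j\ne i}\sigma_{ij}$. For $i\neq j$, consider
\[
[[T_i,T_j],x_k]=[T_i,[T_j,x_k]]-[T_j,[T_i,x_k]].
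\]
If $k\notin\{i,j\}$, both terms vanish. If $k\in\{i,j\}$, the difference is $\pm\alpha[T_i+T_j,\sigma_{ij}]=0$. So $[T_i,T_j]$ commutes with every $x_k$. Since it kills $1$, it is zero.

The first identity in \eqref{eq comm} is a case of \eqref{eq Leibniz}. For the second, write $h_{ij}:=\sum_{a=0}^{n-1}T_i^aT_j^{n-1-a}$. Then
\[
[T_j^n,x_i]=-\alpha h_{ij}\sigma_{ij}\quad(j\ne i),\qquad [T_i^n,x_i]=nT_i^{n-1}+\alpha\sum_{j\ne i}h_{ij}\sigma_{ij}.
\]
Adding these up proves the identity for $f=\sum_jx_j^n$. Both sides obey the Leibniz rule in $f$, so it holds on all of $\mcS_s$.

Finally, for $f\in\mcS_s$ we have $T_if=\partial_if$, and therefore
\[
(x_iT_i)^2f=(x_i\partial_i)^2f+\alpha\sum_{j\ne i}\frac{x_i}{x_i-x_j}(x_i\partial_i-x_j\partial_j)f .
\]
The sum over $i$ is $Hf$.
\end{proof}

\section{The combinatorial model}\label{sec comb}

\subsection{Statistics of non-orientability}\label{ssec stat}

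We view a map as a ribbon graph: vertices are discs, edges are bands, and faces are boundary circles. A face of size $d$ has $d$ white corners.

Every labelled layered map can be built as follows. Create its black vertices by decreasing layer, then by increasing degree, then by increasing number. A black vertex starts as an isolated disc with an oriented root corner. Its edges are then attached in the root corner one after another, the newest edge always being the first one met when turning from the root. The other end of an edge is attached
\begin{itemize}
\item either to a new white vertex, which can be done in one way,
\item or to an existing white corner, which can be done in two ways that differ by a half-twist.
\end{itemize}
A white vertex is created by a neighbor of largest layer, so it belongs to the layer under construction.

Once the partitions $\nu_\bullet^{(i)}$ are fixed, this is a bijection between sequences of choices and labelled layered maps. Indeed, the labelling prescribes the order in which to delete the edges. Moreover, each component of an intermediate map contains a root, so there are no non-trivial automorphisms, and the final map determines every choice.

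\begin{defi}\label{def stat}
Give each edge a weight $1$ or $b$ at the moment it is attached. An edge leading to a new white vertex has weight $1$. For the two edges that can join the root to a given white corner $c$, there are three cases.
\begin{enumerate}
\item If $c$ lies in the face of the root, exactly one of the two edges splits this face. That edge has weight $1$, and the other has weight $b$.
\item If $c$ lies in another face of the same component, one edge has weight $1$ and the other has weight $b$. When the component is orientable, exactly one of the two edges keeps it orientable, and that edge gets the weight $1$. Otherwise the choice is made by an arbitrary fixed rule.
\item If $c$ lies in another component, both edges have weight $1$.
\end{enumerate}
We let $\vartheta(M)$ be the number of edges of weight $b$ in the construction of $M$.
\end{defi}

An orientable map remains orientable after an edge of weight $1$ is attached, and becomes non-orientable after an edge of weight $b$ is attached. A non-orientable map remains non-orientable. Hence $\vartheta$ is a statistic of non-orientability. If the rule in case (2) is given by a measure of non-orientability $\rho$ in the sense of La Croix \cite{LaC09}, then $\vartheta$ is the statistic $\vartheta_\rho$ of \cite{BDD23}.

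\subsection{Catalytic operators}\label{ssec catalytic}

Let $u$ be a parameter and put $p_0:=u$. We adjoin to $\mcP$ a variable $y$ of degree one, and define two operators on $\mcP[y]$. For $f\in\mcP$ and $d\ge0$, set
\begin{equation}\label{eq Lambda}
\Lambda(y^df):=\sum_{j=0}^dy^{d-j}p_jf+bd\,y^df+\sum_{m\ge1}y^{d+m}p_m^\perp f,\qquad \Theta(y^df):=p_df .
\end{equation}
For $n\ge1$, the operator
\[
\B_n(u):=\alpha^{-1}\,\Theta\,(y\Lambda)^n\big|_{\mcP}
\]
is polynomial in $u$ and raises degrees by $n$. In the notation of \cite{BDD23}, $y^d$ is $y_d$ and $y\Lambda$ is $\Gamma_Y+uY_+$. We also set
\begin{equation}\label{eq E}
\E(t,u):=\sum_\nu\frac{(-t)^{|\nu|}}{z_\nu}\,\B_{\nu_1}(u)\cdots\B_{\nu_{\ell(\nu)}}(u),
\end{equation}
where $\nu$ runs over all partitions. Since $t$ only records the degree, this operator acts on formal power series in the $p_m$ for any value of $t$, and its adjoint acts on $\mcP$.

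\begin{prop}\label{prop maps}
For every $k\ge0$,
\[
\sum_{M\in\mathcal M^{(k)}}\frac{(-t)^{|\tf(M)|}\,b^{\vartheta(M)}\,p_{\tf(M)}}{2^{|\Vbul(M)|-\cc(M)}\alpha^{\cc(M)}}\prod_{i=1}^k\frac{u_i^{|\Vcirc^{(i)}(M)|}}{z_{\nu_\bullet^{(i)}(M)}}=\E(t,u_1)\cdots\E(t,u_k)\cdot1 .
\]
\end{prop}

\begin{proof}
Follow the construction of Section~\ref{ssec stat}, and mark each intermediate map by the product of
\[
b^{\vartheta}\,2^{\cc-|\Vbul|}\,\alpha^{-\cc}\prod_iu_i^{|\Vcirc^{(i)}|}
\]
and of a factor $p_m$ for each face of size $m$. While a black vertex is being built, the face of its root, of size $d$, is marked by $y^d$ instead.

Suppose that we are building layer $i$, and put $u=u_i$. Creating an isolated black vertex adds a component, with a root face of size $0$. This multiplies the marking by $\alpha^{-1}$. Now let the marking be $y^df$, and sum over all the ways to attach one edge.
\begin{itemize}
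\item A new white vertex contributes $u\,y^{d+1}f$.
\item Consider the $d$ white corners of the root face. The splitting edges cut off a face of size $j$, once for each $j=1,\dots,d$. They contribute $\sum_{j=1}^dy^{d+1-j}p_jf$. The other $d$ edges contribute $bd\,y^{d+1}f$.
\item Consider a white corner in another face, of size $m$. Both edges merge the two faces into one of size $d+m+1$. If the corner is in the component of the root, their total weight is $1+b=\alpha$. If not, $\cc$ drops by one, so each edge multiplies the marking by $\alpha/2$, and the total is again $\alpha$. Each face of size $m$ has $m$ white corners, so we get $\sum_my^{d+m+1}\alpha m\,\partial f/\partial p_m$.
\end{itemize}
These terms add up to $y\Lambda(y^df)$. When the vertex is complete, $\Theta$ turns the root face into an ordinary face. Thus $\B_n(u_i)$ adds a black vertex of degree $n$ to layer $i$. Summing over $\nu=\nu_\bullet^{(i)}$ with the factor $(-t)^{|\nu|}/z_\nu$ shows that $\E(t,u_i)$ adds the whole layer. The layers are added in the order $k,\dots,1$, which gives the formula.
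\end{proof}

\section{The intertwining property}\label{sec intertwining}

Here we relate the operators of Section~\ref{sec comb} to the Dunkl operators.

\begin{thm}[Intertwining property]\label{thm intertwining}
The operators $\B_n(u)$, $n\ge1$, commute, so that $\E(t,u)=\exp\big(\B_\infty(-t,u)\big)$. For every integer $s\ge1$,
\begin{equation}\label{eq intertwining}
\pi\,\E(t,-\alpha s)^\perp=\prod_{i=1}^s(1+tT_i)\;\pi .
\end{equation}
\end{thm}

\subsection{The adjoint operators}

Extend the scalar product to $\mcP[y]$ by $\langle y^if,y^jg\rangle:=\delta_{i,j}\langle f,g\rangle$. The adjoint $y^\perp$ of the multiplication by $y$ kills $\mcP$ and sends $y^df$ to $y^{d-1}f$ for $d\ge1$. Let $D:=y^\perp\Lambda$, that is,
\begin{equation}\label{eq D}
D(y^df)=\sum_{j=0}^{d-1}y^{d-1-j}p_jf+bd\,y^{d-1}f+\sum_{m\ge1}y^{d+m-1}p_m^\perp f .
\end{equation}

\begin{lem}\label{lem adjoint}
We have $\B_n(u)^\perp=\alpha^{-1}\Theta D^n\big|_\mcP$.
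\end{lem}

\begin{proof}
By \eqref{eq Lambda}, the operator $\Lambda$ is self-adjoint and $\Theta=[y^0]\Lambda$. The extraction $[y^0]$ is adjoint to the inclusion $\mcP\subset\mcP[y]$. Hence the adjoint of $[y^0]\Lambda(y\Lambda)^n|_\mcP$ is $[y^0]\Lambda(y^\perp\Lambda)^n|_\mcP$.
\end{proof}

\subsection{Specialization to $s$ variables}

For $u=-\alpha s$, formula \eqref{eq pi} is also valid for $m=0$. For $1\le i\le s$, extend $\pi$ to an algebra morphism $\pi_i\colon\mcP[y]\to\KK[x_1,\dots,x_s]$ by $\pi_i(y):=-x_i$.

\begin{lem}\label{lem pi}
If $u=-\alpha s$, then $\pi_iD=T_i\pi_i$ and $\pi\Theta=-\alpha\sum_i\pi_i$.
\end{lem}

\begin{proof}
The second identity restates \eqref{eq pi}. For the first, let $f\in\mcP$. Since $\pi f$ is symmetric, \eqref{eq comm} gives
\[
T_i\big((-x_i)^d\,\pi f\big)=\pi f\cdot T_i\big((-x_i)^d\big)+(-x_i)^d\,\partial_i(\pi f).
\]
By the chain rule, $\partial_i(\pi f)=\sum_m(-x_i)^{m-1}\pi(p_m^\perp f)$. This accounts for the last sum in \eqref{eq D}. Next,
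\[
T_i(x_i^d)=dx_i^{d-1}+\alpha\sum_{l\ne i}\sum_{j=0}^{d-1}x_i^{d-1-j}x_l^j=-bd\,x_i^{d-1}+\alpha\sum_{j=0}^{d-1}x_i^{d-1-j}\sum_{l=1}^sx_l^j .
\]
Multiplied by $(-1)^d$, this is the image under $\pi_i$ of $bd\,y^{d-1}+\sum_{j=0}^{d-1}y^{d-1-j}p_j$, which accounts for the other terms.
\end{proof}

\begin{rmq}\label{rmq interpolation}
Suppose that $G(u)\in\mcP[u]$ satisfies $\pi\,G(-\alpha s)=0$ in $\mcS_s$ for every $s\ge1$. Then $G=0$. Indeed, $\pi$ is injective on elements of degree at most $s$, so the polynomial $G$ vanishes at $u=-\alpha s$ for all large $s$.
\end{rmq}

\begin{proof}[Proof of Theorem~\ref{thm intertwining}]
Lemmas~\ref{lem adjoint} and \ref{lem pi} give
\[
\pi\,\B_n(-\alpha s)^\perp=-(T_1^n+\dots+T_s^n)\,\pi .
\]
As the $T_i$ commute, Remark~\ref{rmq interpolation} shows that $[\B_m(u)^\perp,\B_n(u)^\perp]g=0$ for every $g\in\mcP$. So the $\B_n(u)$ commute, and \eqref{eq E} is the expansion of $\exp(\B_\infty(-t,u))$. Finally, $\exp\big(-\sum_{n\ge1}(-tT_i)^n/n\big)=1+tT_i$.
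\end{proof}

\section{The row-adding property}\label{sec row}

We now show that adding a layer to the maps amounts to adding a row to the Young diagram.

\begin{thm}[Row-adding property]\label{thm row}
Let $\lambda$ be a non-empty partition, $s:=\lambda_1$ and $\bar\lambda:=(\lambda_2,\lambda_3,\dots)$. Then
\[
J_\lambda=\B^{(+)}_sJ_{\bar\lambda}\qquad\text{and}\qquad\hJ_\lambda=\E(1,-\alpha s)\,\hJ_{\bar\lambda}.
\]
\end{thm}

\subsection{Removing a column}

Put $\bfT:=T_1\cdots T_s$. This operator commutes with permutations, so it preserves $\mcS_s$.

\begin{lem}\label{lem column}
If $\kappa_s>0$, then $\bfT P_\kappa$ is a multiple of $P_{\kappa-1^s}$. If $\kappa_s=0$, then $\bfT P_\kappa=0$.
\end{lem}

\begin{proof}
Let $X_k:=x_1\cdots x_k$ and $A:=X_s\bfT$. We show that $P_\kappa$ is an eigenvector of $A$.

First, $A$ commutes with $H$ on $\mcS_s$. Indeed, \eqref{eq comm} with $f=X_s$ gives
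\[
\bfT\,x_iT_i=(x_iT_i+1)\,\bfT\qquad\text{and}\qquad x_iT_i\,X_s=X_s\,(x_iT_i+1).
\]
So $A$ commutes with each $x_iT_i$, and hence with $\sum_i(x_iT_i)^2$.

Second, $A$ is triangular. Let $W$ be the span of the monomials whose exponents, once sorted, form a partition $\nu\le\kappa$. The operator $x_k(x_k-x_j)^{-1}(1-\sigma_{jk})$ replaces the two exponents of $x_j$ and $x_k$ in a monomial by pairs of exponents that lie between them and have the same sum. Therefore $W$ is stable under $x_kT_k$, and also under
\[
\xi_k:=x_kT_k+\alpha\sum_{j<k}\sigma_{jk}.
\]
By \eqref{eq Leibniz} we have $[T_k,X_{k-1}]=-\alpha\sum_{j<k}(X_{k-1}/x_j)\,\sigma_{jk}$. Multiplying by $x_k$ on the left gives $X_kT_k=\xi_kX_{k-1}$. Thus $A=X_sT_s\cdots T_1=\xi_s\cdots\xi_1$ preserves $W$.

It follows that $AP_\kappa$ is a combination of the $P_\nu$ with $\nu\le\kappa$, and that it lies in the same eigenspace of $H$ as $P_\kappa$. By Theorem~\ref{thm classical}(3), $X_s\bfT P_\kappa=cP_\kappa$ for some $c\in\KK$. If $\kappa_s>0$, we divide by $X_s$ and use Theorem~\ref{thm classical}(4). If $\kappa_s=0$, then $m_\kappa$ occurs in $P_\kappa$, so $X_s$ does not divide $P_\kappa$, and $c=0$.
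\end{proof}

\subsection{Proof of Theorem~\ref{thm row}}

Let $\eta$ be a partition with $\eta_1\le s$. By Theorem~\ref{thm classical}, the morphism $\pi$ is onto and its kernel is orthogonal to $J_\eta$. So there is a linear form $L_\eta$ on $\mcS_s$ such that
\[
\langle J_\eta,g\rangle=L_\eta(\pi g)\qquad\text{for all }g\in\mcP,
\]
and $L_\eta(P_\kappa)\ne0$ if and only if $\kappa=\eta'$. This form only depends on the component of degree $|\eta|$, so it extends to symmetric power series.

The adjoint of $\partial/\partial p_1$ is the multiplication by $p_1/\alpha$, and $\pi(p_1/\alpha)=x_1+\dots+x_s$. Setting $\Phi:=\exp(x_1+\dots+x_s)$, we get from \eqref{eq hatJ}
\begin{equation}\label{eq L hat}
\langle\hJ_\eta,g\rangle=L_\eta(\Phi\cdot\pi g).
\end{equation}
In particular, $L_\eta(\Phi)=[p_1^{|\eta|}]J_\eta=1$. Since $\Phi$ is symmetric and $\partial_i\Phi=\Phi$, \eqref{eq comm} gives the operator identity $T_i\,\Phi=\Phi\,(1+T_i)$. Therefore, for every polynomial $h$,
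\begin{equation}\label{eq shift}
\bfT(\Phi h)=\Phi\cdot\prod_{i=1}^s(1+T_i)\,h .
\end{equation}

Now $\lambda'=\bar\lambda'+1^s$. By Lemma~\ref{lem column}, the form $L_{\bar\lambda}\circ\bfT$ vanishes on every $P_\kappa$ with $\kappa\ne\lambda'$, so it is a multiple of $L_\lambda$. Both forms take the value $1$ on $\Phi$, because $\bfT(\Phi)=\Phi$ by \eqref{eq shift}. Hence
\begin{equation}\label{eq key}
L_{\bar\lambda}\circ\bfT=L_\lambda .
\end{equation}

Let $g\in\mcP$. The coefficient of $t^s$ in \eqref{eq intertwining}, together with \eqref{eq key}, gives
\[
\big\langle\B^{(+)}_sJ_{\bar\lambda},g\big\rangle=L_{\bar\lambda}(\bfT\,\pi g)=L_\lambda(\pi g)=\langle J_\lambda,g\rangle .
\]
Similarly, \eqref{eq intertwining} at $t=1$ and \eqref{eq L hat}--\eqref{eq key} give
\begin{align*}
\big\langle\E(1,-\alpha s)\hJ_{\bar\lambda},g\big\rangle
&=L_{\bar\lambda}\Big(\Phi\cdot\prod_i(1+T_i)\,\pi g\Big)\\
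&=L_{\bar\lambda}\big(\bfT(\Phi\cdot\pi g)\big)=L_\lambda(\Phi\cdot\pi g)=\langle\hJ_\lambda,g\rangle .
\end{align*}
As $g$ is arbitrary, both identities follow. \qed

\section{Proofs of the main results}\label{sec proofs}

\subsection{Proofs of Theorems~\ref{thm Jack char} and \ref{thm creation}}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$. We apply Theorem~\ref{thm row} $\ell$ times, starting from $J_\emptyset=\hJ_\emptyset=1$. Its first identity gives Theorem~\ref{thm creation}. Its second identity gives, once the degree is recorded by $t$,
\begin{equation}\label{eq product}
\sum_\mu t^{|\mu|}\Jch_\mu(\lambda)\,p_\mu=\E(t,-\alpha\lambda_1)\cdots\E(t,-\alpha\lambda_\ell)\cdot1 .
\end{equation}
By Proposition~\ref{prop maps}, the coefficient of $t^{|\mu|}p_\mu$ in \eqref{eq product} is the right-hand side of \eqref{eq main} restricted to the maps of $\mathcal M^{(\ell)}$.

The remaining maps contribute nothing. Indeed, the largest non-empty layer $i$ of a map contains a black vertex, whose neighbors are white vertices of layer $i$. If $i>\ell$, each of them carries the factor $-\alpha\lambda_i=0$. This proves Theorem~\ref{thm Jack char}. \qed

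\subsection{Positivity and integrality in Lassalle's conjecture}

Put $q_m:=p_m/\alpha$ for $m\ge0$, and $q_\mu:=\prod_iq_{\mu_i}$. Then $\langle p_\mu,q_\mu\rangle=z_\mu$. We consider two families of operators on $\mcP$:
\[
\U(r,u):=\exp\Big(r\sum_{n\ge1}\frac{\B_n(u)^\perp}{n}\Big),\qquad
\F_m(r,u):=\alpha^{-1}\Theta\Big(y+r\sum_{j\ge0}D^j\Big)^m\Big|_\mcP .
\]
Since $D$ and $\B_n(u)^\perp$ lower degrees, these sums are finite on any given element, and the result is polynomial in $r$ and $u$.

For $r\in\NN$, the operator $\U(r,u)$ is the adjoint of $\E(-1,u)^r$. Take $t=-1$ and $\lambda=\mathbf s^{\mathbf r}$ in \eqref{eq product}, and pair with $q_\mu$. We obtain
\begin{equation}\label{eq Lassalle}
(-1)^{|\mu|}z_\mu\Jch_\mu(\mathbf s^{\mathbf r})=\big\langle1,\;\U(r_k,-\alpha s_k)\cdots\U(r_1,-\alpha s_1)\,q_\mu\big\rangle .
\end{equation}

\begin{prop}\label{prop faces}
For every partition $\nu$, we have $\U(r,u)\,q_\nu=\F_{\nu_1}(r,u)\cdots\F_{\nu_{\ell(\nu)}}(r,u)\cdot1$.
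\end{prop}

\begin{proof}
We omit $(r,u)$ from the notation. Since $\U\cdot1=1$, it suffices to show that $\U(q_mg)=\F_m\,\U g$ for $m\ge1$ and $g\in\mcP$. By polynomiality in $r$ and Remark~\ref{rmq interpolation}, we may assume that $r\in\NN$ and $u=-\alpha s$, and compare the images under $\pi$.

By \eqref{eq intertwining}, $\pi\,\U=f(T)\,\pi$ with $f=\prod_i(1-x_i)^r$. As $\partial_if=-rf/(1-x_i)$, the second identity of \eqref{eq comm} reads
\[
f(T)\,(-x_i)=\Big(-x_i+r\sum_{j\ge0}T_i^j\Big)f(T).
\]
We have $\pi(q_m)=-\sum_i(-x_i)^m$. Applying the last relation $m$ times, and then Lemma~\ref{lem pi}, we get
\begin{align*}
\pi\,\U(q_mg)&=-\sum_i\Big(-x_i+r\sum_{j\ge0}T_i^j\Big)^m\pi\,\U g\\
&=-\sum_i\pi_i\Big(y+r\sum_{j\ge0}D^j\Big)^m\U g=\pi\,\F_m\,\U g .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm Lassalle}]
Regard the $r_i$ and $s_i$ as variables. Let $\mathcal R$ be the set of polynomials in $q_1,q_2,\dots$ with coefficients in $\NN[b,-s_1,\dots,-s_k,r_1,\dots,r_k]$. For $u=-\alpha s_i$ we have $q_0=-s_i$, and in the variables $q_m$ the operators $\Theta$ and $D$ become
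\begin{align*}
\alpha^{-1}\Theta(y^df)&=q_df,\\
D(y^df)&=(1+b)\sum_{j=0}^{d-1}y^{d-1-j}q_jf+bd\,y^{d-1}f+\sum_{m\ge1}m\,y^{d+m-1}\frac{\partial f}{\partial q_m}.
\end{align*}
So $D$ preserves $\mathcal R[y]$, and $\alpha^{-1}\Theta$ sends $\mathcal R[y]$ to $\mathcal R$. Hence each $\F_m(r_i,-\alpha s_i)$ preserves $\mathcal R$. By Proposition~\ref{prop faces} and linearity, so does $\U(r_i,-\alpha s_i)$. The right-hand side of \eqref{eq Lassalle} is therefore the constant term of an element of $\mathcal R$.
\end{proof}

\begin{rmq}
As an illustration, take $u=-\alpha s$. Proposition~\ref{prop faces} gives $\U q_1=q_1-rs$ and $\U q_2=q_2+2rq_1+rs(\alpha s-r-b)$. For two rectangles, \eqref{eq Lassalle} becomes
\[
2\,\Jch_{(2)}(\mathbf s^{\mathbf r})=\sum_{i=1}^2r_is_i(\alpha s_i-r_i-b)-2r_1r_2s_2 .
\]
This agrees with the known value $\Jch_{(2)}(\lambda)=\sum_{(i,j)\in\lambda}\big(\alpha(j-1)-(i-1)\big)$.
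\end{rmq}

\begin{thebibliography}{BDD23}

\bibitem[BDA24]{BDA24} H.~Ben Dali and M.~D'Adderio, \emph{Macdonald characters from a new formula for Macdonald polynomials}, arXiv:2404.03904, 2024.

\bibitem[BDD23]{BDD23} H.~Ben Dali and M.~Do{\l}\k{e}ga, \emph{Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture}, arXiv:2305.07966, 2023.

\bibitem[BF98]{BF98} T.~H. Baker and P.~J. Forrester, \emph{Nonsymmetric Jack polynomials and integral kernels}, Duke Math. J. \textbf{95} (1998), 1--50.

\bibitem[CD22]{CD22} G.~Chapuy and M.~Do{\l}\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. \textbf{409} (2022), 108645.

\bibitem[Dun89]{Dun89} C.~F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

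\bibitem[EM10]{EM10} P.~Etingof and X.~Ma, \emph{Lecture notes on Cherednik algebras}, arXiv:1001.0432, 2010.

\bibitem[F\'er10]{Fer10} V.~F\'eray, \emph{Stanley's formula for characters of the symmetric group}, Ann. Comb. \textbf{13} (2010), 453--461.

\bibitem[F\'S11]{FS11} V.~F\'eray and P.~\'Sniady, \emph{Zonal polynomials via Stanley's coordinates and free cumulants}, J. Algebra \textbf{334} (2011), 338--373.

\bibitem[GJ96]{GJ96} I.~P. Goulden and D.~M. Jackson, \emph{Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions}, Trans. Amer. Math. Soc. \textbf{348} (1996), 873--892.

\bibitem[Han88]{Han88} P.~Hanlon, \emph{Jack symmetric functions and some combinatorial properties of Young symmetrizers}, J. Combin. Theory Ser. A \textbf{47} (1988), 37--70.

\bibitem[Hec91]{Hec91} G.~J. Heckman, \emph{An elementary approach to the hypergeometric shift operators of Opdam}, Invent. Math. \textbf{103} (1991), 341--350.

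\bibitem[KS97]{KS97} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem[LaC09]{LaC09} M.~La Croix, \emph{The combinatorics of the Jack parameter and the genus series for topological maps}, Ph.D. thesis, University of Waterloo, 2009.

\bibitem[Las08]{Las08} M.~Lassalle, \emph{A positivity conjecture for Jack polynomials}, Math. Res. Lett. \textbf{15} (2008), 661--681.

\bibitem[LV95]{LV95} L.~Lapointe and L.~Vinet, \emph{A Rodrigues formula for the Jack polynomials and the Macdonald--Stanley conjecture}, Int. Math. Res. Not. (1995), no.~9, 419--424.

\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[NS13]{NS13} M.~Nazarov and E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA \textbf{9} (2013), 078.

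\bibitem[Sta89]{Sta89} R.~P. Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem[SV15]{SV15} A.~N. Sergeev and A.~P. Veselov, \emph{Dunkl operators at infinity and Calogero--Moser systems}, Int. Math. Res. Not. (2015), no.~21, 10959--10986.

\bibitem[Thi26]{Thi26} J.-Y. Thibon, \emph{Jack content operators and the deformed $\mathcal W_{1+\infty}$ algebra}, arXiv:2609.10284, 2026.

\end{thebibliography}

\end{document}
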